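# Zelevinsky duality for the compactly supported cohomology of all local Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieda proved that the Zelevinsky involution exchanges the compactly supported cohomology of the basic Rapoport–Zink tower for $\mathrm{GSp}_{2n}$ with a second cohomology theory that has larger supports. A duality for the compactly supported cohomology itself has been known only under strong conditions on the space or the representation. We prove such a duality, in the Grothendieck group and with the Weil group action, for every reductive group, cocharacter, Newton class and representation of finite length. We also prove it degree by degree for generic parameters, and show that the degreewise statement fails in general.

## 1. Introduction

### 1.1 Notation

Let $E$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $\ell\nmid q$ and $\Lambda=\overline{\mathbb Q}_\ell$. Fix $\sqrt q\in\Lambda$, and let $v$ be the $\ell$-adic valuation of $\Lambda$.

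For a connected reductive group $H/E$, let $D(H)$ be the derived category of smooth $\Lambda$-representations of $H(E)$. A complex is compact exactly when its total cohomology is finitely generated. We call it *finite* if its total cohomology has finite length.

Put $\mathbb D=R\mathrm{Hom}_{H(E)}(-,C_c^\infty(H(E)))$. For irreducible $\rho$,
$$\mathbb D\rho=\rho^\dagger[-e(\rho)].$$
Here $\rho^\dagger=\mathrm{Zel}(\rho^\vee)$ in the notation of [Mi], and $e(\rho)$ is the dimension of the Bernstein component of $\rho$. Thus $e(\rho)$ is Mieda's $\iota(\rho)$ plus the split rank of the centre. If a group acts on a complex $N$, its element $w$ acts on $\mathbb DN$ by $\mathbb D(w^{-1})$.

Let $G/E$ be connected reductive. Let $\mu$ be any conjugacy class of geometric cocharacters, $W$ the Weil group of its reflex field, and $d=\langle2\rho_G,\mu\rangle$. Let $b\in B(G,\mu)$, with $\sigma$-centralizer $G_b$ and Newton point $\nu_b$. Write $b\preceq c$ if $\kappa(b)=\kappa(c)$ and $\nu_b\le\nu_c$.

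For compact $\pi\in D(G)$, put
$$R_b(\pi)=\delta_b^{1/2}\otimes\Big(\varinjlim_K R\Gamma_c(\mathrm{Sht}(G,b,\mu)_K,\mathrm{IC}_\mu)\otimes^{\mathbb L}_{G(E)}\pi\Big)[\langle2\rho_G,\nu_b\rangle].$$
This is an object of $D(G_b)$ with an action of $W$. The modulus character $\delta_b$ is normalized as in [Han, §1.1]. The twist and the shift are trivial for basic $b$. For minuscule $\mu$ and $p$-adic $E$, the tower is a local Shimura variety and $\mathrm{IC}_\mu=\Lambda[d](d/2)$.

### 1.2 Previous results

Generalizing Fargues' theorem on the Drinfeld tower [Fa], Mieda [Mi, Theorem 1.1] treated the basic tower $M_\infty$ for $\mathrm{GSp}_{2n}/\mathbb Q_p$, with $p$ odd. Let $\tau$ be an irreducible representation of an open compact-mod-centre subgroup, and let $\mathfrak s$ be a Bernstein component of $G_b$. Under a finite length hypothesis he proved
$$H^{2d+\iota(\mathfrak s)-i}_{\mathcal C_{\mathcal M}}(M_\infty)_{\tau^\vee,\mathfrak s^\vee}(d)\cong\big(H^i_c(M_\infty)_{\tau,\mathfrak s}\big)^\dagger.\tag{1}$$

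The left side has supports defined by a formal model. By [Mi, Theorem 4.1], at finite level it is the $\mathbb D$-dual of $R\Gamma_c$, up to shift and twist. Since $\text{c-Ind}_K^{G(E)}\Lambda$ is self-dual, its counterpart for general data is
$$R_b^\sharp(\pi):=\mathbb D\,R_b(\mathbb D\pi).$$
With this definition the analogue of (1) is formal. The real problem is to replace $R_b^\sharp$ by $R_b$, so as to obtain a statement about $H_c^*$ alone. The following was known.

* Mieda did this for $\mathrm{GSp}_4$ and supercuspidal $\pi$, using [IM]. He remarked that a duality for $H^*_c$ alone seems much more difficult for $n\ge3$ [Mi, Remark 5.14].
* Hamann [Ham, Theorem 1.1] proved $R_b(\pi)\cong R_b^\sharp(\pi)$ when $b$ is basic, $\mu$ is minuscule, $B(G,\mu)$ is Hodge–Newton reducible and $\pi$ is supercuspidal. This is the most general theorem on the question that I know. Its hypotheses exclude $\mathrm{GSp}_{2n}$ for $n\ge3$.
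* The same isomorphism follows whenever sheaves with the given $L$-parameter extend cleanly from the strata of $\mathrm{Bun}_G$. This holds for supercuspidal parameters [FS], and for certain generic parameters under restrictions on the group, the ramification or the coefficients [HL, Zou, GHILZ]. Castro [Ca] has conditional results at generic parameters.
* For basic $b$, [HKW] computes the Euler characteristic of the cohomology on elliptic elements, without the Weil action.

### 1.3 New results

For $\pi$ of finite length, $\rho$ an irreducible representation of $G_b(E)$ and $r$ an irreducible representation of $W$, put
$$m_b(\pi;\rho,r)=\sum_i(-1)^i\,[H^i(R_b(\pi)):\rho\boxtimes r].$$

**Theorem A.** *Let $(G,b,\mu)$ be arbitrary. For compact $\pi$ there is a natural $W$-equivariant map $\gamma_\pi\colon R_b(\pi)\to R_b^\sharp(\pi)$. If $\pi$ is finite, both complexes are finite, and the fibre of $\gamma_\pi$ is an iterated extension of cones of $W$-equivariant endomorphisms of finite complexes.*

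*Hence $R_b(\pi)$ and $R^\sharp_b(\pi)$ have the same Euler characteristic as representations of $G_b(E)\times W$. Equivalently, for all irreducible $\pi,\rho,r$,*
$$\boxed{\,m_b(\pi^\dagger;\rho^\dagger,r^\vee)=(-1)^{e(\pi)+e(\rho)}\,m_b(\pi;\rho,r).\,}\tag{2}$$

Formula (2) needs none of Hamann's four hypotheses, and no condition on the $L$-parameter. In particular it applies to Mieda's towers for every $n$ (Corollary 7.1).

**Theorem B.** *The map $\gamma_\pi$ is an isomorphism in each of the following cases.*

1. *$R_c(\pi)=0$ for all $c\succ b$ in $B(G,\mu)$.*
2. *$\pi$ is irreducible and its Fargues–Scholze parameter is non-resonant (Definition 4.3).*
3. *$\pi$ is a subquotient of a parabolic induction $\mathrm{Ind}_P^G(\pi_0\otimes\chi)$ with non-resonant parameter, or $\pi$ is the full induction and $\chi$ lies in a suitable dense Zariski open set of unramified characters. Here $\pi_0$ is any irreducible representation of the Levi factor with supercuspidal Fargues–Scholze parameter.*

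When $\gamma_\pi$ is an isomorphism and $\pi$ is irreducible, we get (1) with compact supports on both sides:
$$H^{e(\mathfrak s)-e(\pi)-i}(R_b(\pi^\dagger))_{\mathfrak s^\vee}\cong\big(H^i(R_b(\pi))_{\mathfrak s}\big)^\dagger.\tag{3}$$

Case 1 is Hamann's argument, and it contains his theorem by [Ham, Corollary 2.2]. Cases 2 and 3 are new in this generality. Case 3 covers the generic member of every principal series of every quasi-split group. Example 7.2 shows that (3) can fail even for basic $b$, minuscule $\mu$ and supercuspidal $\pi$. So Theorem A cannot be upgraded to an isomorphism.

The construction of $\gamma_\pi$ is a formal consequence of known results. The new ingredient concerns the gluing functors $F_{b,c}=i_b^*i_{c\sharp}\colon D(G_c)\to D(G_b)$ on $\mathrm{Bun}_G$, where $i_{c\sharp}$ is left adjoint to $i_c^*$.

**Theorem C.** *Let $b\prec c$ in $B(G)$. There is a one-parameter group $(\chi_a)_{a\in\Lambda^\times}$ of unramified characters of $G_c(E)$ such that, for every finite $X\in D(G_c)$:*

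1. *$F_{b,c}(X\otimes\chi_a)=0$ for all but finitely many $a$;*
2. *$F_{b,c}(X)$ is, functorially in $X$, the cone of an endomorphism of a finite complex.*

*In particular $[i_{c\sharp}X]=[i_{c!}X]$ in the Grothendieck group of compact sheaves on $\mathrm{Bun}_G$ with finite stalks.*

The last equality is suggested by Hansen's conjectural picture of these two functors [Han].

The proof uses the fact that $F_{b,c}$ is computed by a space defined over a finite field, on which Frobenius acts through central elements of $G_b(E)\times G_c(E)$. Frobenius eigenvalues are $\ell$-adic units. This condition cannot hold after a twist of large $\ell$-adic valuation, so $F_{b,c}$ vanishes for such twists. We then deform back. The identification of Frobenius with a central element is adapted from the proof of [FS, Proposition V.3.6], where it is used to prove spatiality.

## 2. Results used

**(F1) Smooth representations** [Be; SS, Theorem III.3.1]. The category of smooth representations of $H(E)$ is noetherian and has finite global dimension. A finitely generated representation $M$ lies in finitely many Bernstein components. For compact open $K$, the space $M^K$ is a finite module over the centre of these components, which is a finitely generated $\Lambda$-algebra. The functor $\mathbb D$ is an involutive anti-equivalence on compact complexes and preserves finite ones.

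**(F2) Strata** [FS, VII.7.1–VII.7.4; Han, §1.1]. Let $\mathcal D=D_{\rm lis}(\mathrm{Bun}_G,\Lambda)$. There are restriction functors $i_b^*\colon\mathcal D\to D(G_b)$, fully faithful left adjoints $i_{b\sharp}$, and extensions by zero $i_{b!}$. We always use Hansen's renormalized functors. Thus $i_b^*$ is the usual stalk, twisted by $\delta_b^{1/2}$ and shifted by $\langle2\rho_G,\nu_b\rangle$.

These functors preserve direct sums and compact objects. We have $F_{c,c}=\mathrm{id}$, and $F_{b,c}=0$ unless $b\preceq c$. Lower sets of $B(G)$ are open in $\mathrm{Bun}_G$. A compact object $A$ has finite support and has the usual functorial excision filtration, with graded pieces $i_{b!}i_b^*A$. We call $A$ *finite* if all $i_b^*A$ are finite.

**(F3) Charts** [FS, V.3, VII.3.1, VII.7.2]. Let $\widetilde{\mathcal M}_c$ classify the following data:

* a $G$-bundle $\mathcal E$;
* an increasing $\mathbb Q$-filtration on its fibre functor;
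* an isomorphism of the associated graded with the slope-graded bundle $\mathcal E_c$.

For an open pro-$p$ subgroup $K\subset G_c(E)$, let $f_K\colon\widetilde{\mathcal M}_c/K\to\mathrm{Bun}_G$ be the projection. Before renormalization,
$$i_{c\sharp}\,\text{c-Ind}_K^{G_c(E)}\Lambda=f_{K\natural}\Lambda.$$
Here $f_\natural$ is the left adjoint of $f^*$ on solid sheaves. It exists for every map $f$ of small v-stacks and commutes with base change.

**(F4) Duality** [FS, VII.7.6; Han, §1.1.1]. There is an involutive anti-equivalence $\mathbb D_{\rm BZ}$ of the compact objects of $\mathcal D$, with $\mathbb D_{\rm BZ}\,i_{b!}\cong i_{b\sharp}\,\mathbb D$. The modulus character in this formula is computed in [HI]; see also [HHS].

**(F5) Hecke operators** [FS, IX.2.2, IX.2.3, IX.3]. There is a Hecke operator $T_\mu$ on $\mathcal D$ which preserves compact objects and carries an action of $W$. The sheaf $A(\pi)=T_\mu i_{1!}\pi$ is supported on $B(G,\mu)$, and $R_b(\pi)=i_b^*A(\pi)$. Moreover, $W$-equivariantly,
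$$\mathbb D_{\rm BZ}A(\pi)\cong A(\mathbb D\pi).\tag{4}$$

This is [FS, Theorem IX.2.2] for the Verdier self-dual kernel $\mathrm{IC}_\mu$, as used in [Ham, §2]. The isomorphism there is built from the symmetry of the Hecke correspondence and the duality maps of the Satake category. Both are defined over the reflex field, which gives the equivariance.

**(F6) Parameters** [FS, I.9.6, IX.5.2, IX.7.1–IX.7.3]. Write ${}^LG=\widehat G\rtimes Q$ with $Q$ finite. Every irreducible representation $\rho$ of $G_b(E)$ has a semisimple parameter $\varphi_\rho$. This assignment is compatible with character twists, central characters and parabolic induction.

Let $\varphi_\rho^G$ be the image of $\varphi_\rho$ under the Levi embedding ${}^LG_b\subset{}^LG$. Depending on normalizations, this embedding includes an unramified twist by the value at $\sqrt q$ of a cocharacter of $Z(\widehat G_b)^Q$. Since $\sqrt q$ is an $\ell$-adic unit, this twist has no effect below.

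The spectral Bernstein centre separates semisimple parameters. It acts on the identity functor of $\mathcal D$, compatibly with Hecke operators. It acts on $i_{b\sharp}\rho$ by evaluation at $\varphi^G_\rho$.

Say that a compact $A\in\mathcal D$ *has parameter $\varphi$* if $\varphi^G_\rho$ is conjugate to $\varphi$ for every $b$ and every irreducible subquotient $\rho$ of $H^*(i_b^*A)$. This property is stable under cones. The next lemma is known (compare [HHS, §1.3]); we include a short proof.

**Lemma 2.1.**

1. *For irreducible $\rho'$ and $\pi$, the sheaves $i_{c\sharp}\rho'$ and $A(\pi)$ have parameters $\varphi^G_{\rho'}$ and $\varphi_\pi$ respectively.*
2. *A compact sheaf that has a parameter is finite.*

*Consequently $i_{c\sharp}$, $A(-)$ and $\mathbb D_{\rm BZ}$ preserve finite objects.*

*Proof.* (1) Let $A$ be either sheaf, and $\varphi$ the corresponding parameter. An element $u$ of the spectral centre acts on $A$ by the scalar $u(\varphi)$. Through $i_{b\sharp}$ it also defines an element $u_b$ of the Bernstein centre of $G_b(E)$.

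The counit $i_{b\sharp}i_b^*A\to A$ commutes with $u$ and becomes an isomorphism after applying $i_b^*$. So $u_b$ acts on $i_b^*A$ by $u(\varphi)$. Hence $u(\varphi_\rho^G)=u(\varphi)$ for all $u$ and all irreducible subquotients $\rho$.

(2) The representation $M=H^*(i_b^*A)$ is finitely generated. Consider one of its Bernstein components, with cuspidal datum $(L,\rho_0)$. The torus $S=Z(\widehat L)^{Q,\circ}$ surjects onto the group of unramified characters of $L(E)$.

Fix a Frobenius element $\Phi\in W_E$. The $G$-parameter attached to $a\in S(\Lambda)$ sends $\Phi$ to $ag$, for a fixed $g\in{}^LG$ commuting with $S$. In a faithful representation of ${}^LG$, the eigenvalues of $ag$ are the products $\alpha(a)\lambda$. Here $\alpha$ is a weight of $S$, and $\lambda$ is an eigenvalue of $g$ on that weight space. So only finitely many $a$ give the parameter $\varphi$.

Thus $M$ has finite support in the Bernstein variety. By (F1) it is admissible. Being also finitely generated, it has finite length.

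The last assertion follows by dévissage, using (F2) and (F4) for $\mathbb D_{\rm BZ}$. ∎

## 3. Frobenius and central characters

Fix $b,c\in B(G)$. Choose decent representatives with a common, sufficiently divisible exponent $m$ [Ko, §4.3; RZ, 1.8–1.14]. This means that
$$(b\sigma)^m=z_b\,\sigma^m,\qquad z_b=(m\nu_b)(\varpi),$$
and likewise for $c$. Then $b$, $\nu_b$ and all elements of $G_b(E)$ are defined over the unramified extension $E_m$ of degree $m$. The cocharacter $m\nu_b$ is central in $G_b$ and $E$-rational, so $z_b$ is central in $G_b(E)$.

Write $\omega_\rho$ for the central character of $\rho$.

**Proposition 3.1.** *Let $\rho'$ be an irreducible representation of $G_c(E)$, and let $\rho$ be an irreducible subquotient of $H^*(F_{b,c}\rho')$. Then*
$$v(\omega_\rho(z_b))=v(\omega_{\rho'}(z_c)).$$

Only the equality of absolute values is used later, so conventions for left and right actions do not matter.

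Put $k_m=\mathbb F_{q^m}$ and $k=\overline{\mathbb F}_q$. For a perfectoid space $S$ over $k_m$, the $q^m$-Frobenius $\mathrm{Fr}_S$ is an automorphism over $k_m$, natural in $S$. Hence every v-sheaf $\mathcal F$ on $\operatorname{Spd}k_m$ has an automorphism $\theta_{\mathcal F}$, given on $\mathcal F(S)$ by $\mathrm{Fr}_S^*$. It commutes with all maps of sheaves.

For a $\Lambda$-vector space $V$, put $\underline V=V\otimes_{\mathbb Z_\ell}\underline{\mathbb Z_\ell}$. This is a filtered colimit of finite free $\underline{\mathbb Z_\ell}$-modules. So for affinoid $S$,
$$\underline V(S)=V\otimes_{\mathbb Z_\ell}C^0(|S|,\mathbb Z_\ell).\tag{5}$$
The coefficient sheaf of [FS] is $\underline\Lambda$, and $\theta$ acts trivially on it. Thus $\theta$ is also an automorphism of the identity functor on the derived category of $\underline\Lambda$-modules.

Call an automorphism $\zeta$ of $V$ *of unit type* if every vector is killed by some $P(\zeta)$, where $P$ is a monic polynomial whose roots are $\ell$-adic units. This property passes to stable subquotients, extensions and direct sums.

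**Lemma 3.2.** *Let $\mathcal F$ be a sheaf of $\underline\Lambda$-modules on $\operatorname{Spd}k_m$ whose restriction to $\operatorname{Spd}k$ is $\underline V$. Then the automorphism of $V$ induced by $\theta_{\mathcal F}$ is of unit type.*

*Proof.* Let $C$ be a completed algebraic closure of $k_m((x))$ containing $k$, and let $\Gamma$ be the absolute Galois group of $k_m((x))$. Put $S=\operatorname{Spa}(C,\mathcal O_C)$. Then $\Gamma$ acts on $\mathcal F(S)=V$.

The action on $S$ is a morphism $\underline\Gamma\times S\to S$ over $k_m$. Pull back $y\in V$ along this morphism, and regard $\underline\Gamma\times S$ as a space over $k$ by the projection to $S$. By (5), the orbit map $g\mapsto g^*y$ lies in $V\otimes_{\mathbb Z_\ell}C^0(\Gamma,\mathbb Z_\ell)$. Therefore the orbit of $y$ spans a finitely generated $\Gamma$-stable $\mathbb Z_\ell$-module. So every element of $\Gamma$ acts on $V$ by an automorphism of unit type.

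Choose $g\in\Gamma$ inducing the $q^m$-th power map on $k$. Then $g$ and $\mathrm{Fr}_S$ differ by an automorphism of $S$ over $k$. Such an automorphism acts trivially on $\underline V(S)$. Hence $\theta_{\mathcal F}=g^*$ on $V$. ∎

*Proof of Proposition 3.1.* The characters $\delta_b^{1/2}$ and $\delta_c^{1/2}$ take unit values, so we may ignore the renormalization.

*Step 1: a space over $k_m$.* For $S$ over $k_m$, write the Fargues–Fontaine curve as $X_S=\mathcal Y_S/\sigma^{\mathbb Z}$. The space $\mathcal Y_S$ lies over $E_m$. So $\mathcal E_b$, $\mathcal E_c$ and the slope grading of $\mathcal E_c$ are defined on $X_S$.

Let $\widetilde Y(S)$ be the set of pairs $(\mathrm{Fil},\iota)$, where $\mathrm{Fil}$ is a filtration on $\mathcal E_b$ as in (F3) and $\iota\colon\mathrm{gr}\,\mathcal E_b\cong\mathcal E_c$ is a graded isomorphism. This defines a small v-sheaf over $k_m$. Its base change to $k$ is the fibre of $\widetilde{\mathcal M}_c\to\mathrm{Bun}_G$ at $\mathcal E_b$. The group $G_b(E)\times G_c(E)$ acts on it by
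$$(g,g')(\mathrm{Fil},\iota)=(g\,\mathrm{Fil},\ g'\iota g^{-1}),$$
and the second factor acts freely.

*Step 2: its Frobenius.* We claim that
$$\theta_{\widetilde Y}=(z_b,z_c)^{-1}.\tag{6}$$
Pull back to $\mathcal Y_S$. There $\mathrm{Fil}$ is a $b\sigma$-stable filtration on the trivial $G$-bundle, and $\iota$ intertwines $b\sigma$ with $c\sigma$.

Pullback along $\mathrm{Fr}_S$ is transport of structure by $\sigma^m$. On the source bundle $\sigma^m=z_b^{-1}(b\sigma)^m$, and on the target $\sigma^m=z_c^{-1}(c\sigma)^m$. Transport by $((b\sigma)^m,(c\sigma)^m)$ fixes $(\mathrm{Fil},\iota)$. This proves (6).

*Step 3: homology.* Let $K\subset G_c(E)$ be open pro-$p$. Put $Y=\widetilde Y/K$, with structure map $h\colon Y\to\operatorname{Spd}k_m$. By (F3) and base change, the restriction of $\mathcal H^n(h_\natural\Lambda)$ to $\operatorname{Spd}k$ is $\underline V$, where
$$V=H^n\big(F_{b,c}\,\text{c-Ind}_K^{G_c(E)}\Lambda\big).$$

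By adjunction, $h_\natural\Lambda$ receives the universal map from the free module $\underline\Lambda[Y]$ to a solid complex. This map commutes with $\theta$. On $\underline\Lambda[Y]$, the automorphism $\theta$ is induced by $\theta_Y$. By universality, the automorphism of $h_\natural\Lambda$ induced by $\theta_Y$ is therefore $\theta_{h_\natural\Lambda}$.

For $X\in D(G_c)$, let $\zeta_X$ be the automorphism $z_b^{-1}\circ F_{b,c}(z_c)$ of $F_{b,c}X$. For $X=\text{c-Ind}_K^{G_c(E)}\Lambda$, it is induced by $(z_b,z_c)^{-1}$ acting on $Y$. Indeed, the functor takes $G_c(E)$-coinvariants, so $z_c$ on $X$ has the same effect as $z_c^{-1}$ on $\widetilde Y$. By (6) and Lemma 3.2, $\zeta_X$ is of unit type on $V$.

*Step 4: arbitrary representations.* Consider the objects $X$ for which $\zeta_X$ is of unit type on $H^*(F_{b,c}X)$. They are stable under shifts, cones and direct sums. By Step 3 they include a set of compact generators, so they exhaust $D(G_c)$.

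For $X=\rho'$, the automorphism $\zeta_X$ acts on the subquotient $\rho$ by $\omega_\rho(z_b)^{-1}\omega_{\rho'}(z_c)$. This scalar is therefore a unit. ∎

## 4. Slopes of parameters

Fix a faithful representation $U$ of ${}^LG$. A rational cocharacter of $\widehat G$ defines a semisimple operator on $U$ with rational eigenvalues. For commuting rational cocharacters, put
$$(\eta,\eta')=\mathrm{tr}(\eta\eta'\mid U),\qquad\|\eta\|^2=(\eta,\eta).$$
This pairing is invariant under conjugation. On $X_*(\widehat T)_{\mathbb Q}$, where $\widehat T$ is the pinned maximal torus, it is positive definite and invariant under $Q$ and the Weyl group.

Regard $\nu_b$ as a dominant element of $X^*(\widehat T)_{\mathbb Q}$, and define $\eta_b$ by $(\eta_b,-)=\langle\nu_b,-\rangle$. Then $\eta_b$ is fixed by $Q$ and by the Weyl group of $\widehat G_b$. So it is a rational cocharacter of $Z(\widehat G_b)^Q$. Equivalently, a positive multiple of $\eta_b$ is an $E$-rational character of $G_b$.

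If $b\prec c$, then $\nu_c-\nu_b$ is a nonzero, nonnegative combination of positive coroots. Since $\nu_b$ is dominant,
$$\|\eta_c\|^2-\|\eta_b\|^2=\|\eta_c-\eta_b\|^2+2(\eta_c-\eta_b,\eta_b)>0.\tag{7}$$

We define the *slope* $s_\varphi$ of a semisimple parameter $\varphi$ as follows. Choose $n\ge1$ with $\varphi(\Phi)^n\in\widehat G$, and a maximal torus $T'$ containing its semisimple part. Apply to that semisimple part the map
$$T'(\Lambda)=X_*(T')\otimes\Lambda^\times\xrightarrow{\ v/n\ }X_*(T')_{\mathbb Q}.$$
As an operator on $U$, the result $s_\varphi$ acts by $v(\lambda)$ on the generalized $\lambda$-eigenspace of $\varphi(\Phi)$. Hence it is independent of $n$ and $T'$, and it is centralized by $Z_{\widehat G}(\varphi)$.

For an irreducible representation $\rho$ of $G_b(E)$, write $s_\rho$ for the slope of $\varphi^G_\rho$. After conjugating in $\widehat G_b$, it lies in $X_*(\widehat T)_{\mathbb Q}$. By compatibility with central characters, $\omega_\rho\circ m\nu_b$ corresponds under class field theory to $m\nu_b\circ\varphi_\rho$. Therefore
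$$|v(\omega_\rho(z_b))|=m\,|(\eta_b,s_\rho)|.\tag{8}$$

**Corollary 4.1.** *In the situation of Proposition 3.1, the parameters $\varphi^G_\rho$ and $\varphi^G_{\rho'}$ are conjugate, and $|(\eta_b,s_\rho)|=|(\eta_c,s_{\rho'})|$.*

*Proof.* Combine Lemma 2.1, Proposition 3.1 and (8). ∎

**Corollary 4.2.** *If $\rho'$ is irreducible and $|(\eta_c,s_{\rho'})|>\|\eta_b\|\,\|s_{\rho'}\|$, then $F_{b,c}\rho'=0$.*

*Proof.* Otherwise its cohomology has an irreducible subquotient $\rho$. Corollary 4.1 gives $\|s_\rho\|=\|s_{\rho'}\|$. By Cauchy–Schwarz,
$$|(\eta_c,s_{\rho'})|=|(\eta_b,s_\rho)|\le\|\eta_b\|\,\|s_{\rho'}\|,$$
a contradiction. ∎

**Definition 4.3.** Let $\Omega_b(\varphi)$ be the set of numbers $|(\eta,s_\varphi)|$, where $\eta$ runs over the rational cocharacters of $Z_{\widehat G}(\varphi)$ that are $\widehat G$-conjugate to $\eta_b$. We call $\varphi$ *non-resonant* if $\Omega_b(\varphi)\cap\Omega_c(\varphi)=\varnothing$ for all $b\prec c$ in $B(G,\mu)$.

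Since $\eta_b$ centralizes ${}^LG_b$, we have $|(\eta_b,s_\rho)|\in\Omega_b(\varphi_\rho^G)$. So Corollary 4.1 gives, for $b\prec c$ in $B(G,\mu)$,
$$\varphi^G_{\rho'}\text{ non-resonant}\ \Longrightarrow\ F_{b,c}\rho'=0.\tag{9}$$

**Lemma 4.4.** *Let ${}^LL\subset{}^LG$ be a Levi subgroup and $S=Z(\widehat L)^{Q,\circ}$. Let $\varphi_0$ be a supercuspidal parameter for ${}^LL$, that is, a semisimple one with $Z_{\widehat L}(\varphi_0)^\circ=S$. Then the unramified twist $\varphi_a$, with $\varphi_a(\Phi)=a\varphi_0(\Phi)$, is non-resonant for a Zariski dense set of $a\in S(\Lambda)$.*

*Proof.* The centralizer of $S$ in $\widehat G$ is $\widehat L$. So $S$ is a maximal torus of $Z_{\widehat G}(\varphi_a)$. In Definition 4.3 we may therefore restrict to $\eta\in X_*(S)_{\mathbb Q}$. There are finitely many such $\eta$, and they do not depend on $a$.

The slope of $\varphi_a$ is $s_{\varphi_0}+v(a)$. Thus resonance implies one of finitely many equations
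$$(\eta\pm\eta',\ s_{\varphi_0}+v(a))=0,\qquad\eta,\eta'\in X_*(S)_{\mathbb Q}.$$
By (7), $\|\eta\|\ne\|\eta'\|$, so $\eta\pm\eta'\ne0$. Each equation therefore confines $v(a)$ to a proper affine hyperplane. Finally, the map $v\colon S(\Lambda)\to X_*(S)_{\mathbb Q}$ is surjective, and each of its fibres is Zariski dense. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *Let $R$ be the coordinate ring of a torus over $\Lambda$. Let $N$ be a compact object of $D(H)$ with an $R$-module structure. Suppose that $N\otimes_R^{\mathbb L}\Lambda_x=0$ for a Zariski dense set of points $x$. Then a nonzero element of $R$ annihilates $H^*(N)$.*

*Proof.* Choose a compact open $K$ such that $H^*(N)$ is generated by its $K$-invariants. By (F1), each $H^n(N)^K$ is a finite module over $Z\otimes R$, for a finitely generated commutative $\Lambda$-algebra $Z$. By generic freeness there is a nonzero $f\in R$ such that all the modules $H^n(N)^K[1/f]$ are free over $R[1/f]$.

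For $f(x)\ne0$ it follows that
$$H^n(N\otimes^{\mathbb L}_R\Lambda_x)^K=H^n(N)^K\otimes_R\Lambda_x.$$
The left side vanishes for some such $x$, so these free modules are zero. By finite generation, a power of $f$ kills $H^*(N)^K$. It then kills $H^*(N)$. ∎

Let $b\prec c$ and $F=F_{b,c}$. Choose $n_0>0$ such that $\xi=n_0\eta_c$ is an $E$-rational character of $G_c$. Put
$$\chi_a(g)=a^{\mathrm{val}_E\,\xi(g)}.$$
Let $\chi_t$ be the universal character of this form, with values in $R=\Lambda[t^{\pm1}]$. For $X\in D(G_c)$ and $a\in\Lambda^\times$ there is an exact triangle, functorial in $X$:
$$F(X\otimes\chi_t)\xrightarrow{\ t-a\ }F(X\otimes\chi_t)\longrightarrow F(X\otimes\chi_a).\tag{10}$$

**Proposition 5.2.** *If $X$ is finite, then $F(X\otimes\chi_t)$ is finite.*

*Proof.* By dévissage we may assume that $X=\rho'$ is irreducible.

The element $z_c$ acts on $\rho'\otimes\chi_t$ by $\omega_{\rho'}(z_c)t^j$, where $|j|=mn_0\|\eta_c\|^2$. This is nonzero by (7). So for any nonzero $y\in\rho'$, the vectors $y\otimes t^i$ with $0\le i<|j|$ generate $\rho'\otimes\chi_t$ under $G_c(E)$. Hence $N=F(\rho'\otimes\chi_t)$ is compact.

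By compatibility with twists, $\rho'\otimes\chi_a$ has slope $s_a=s_{\rho'}\pm v(a)n_0\eta_c$. As $|v(a)|\to\infty$,
$$\frac{|(\eta_c,s_a)|}{\|s_a\|}\longrightarrow\|\eta_c\|>\|\eta_b\|.$$
By Corollary 4.2, $F(\rho'\otimes\chi_a)=0$ whenever $|v(a)|$ is large.

By Lemma 5.1, $M=H^*(N)$ is killed by a product $\prod_i(t-a_i)$ with $a_i\in\Lambda^\times$. So $M$ has a finite filtration whose graded pieces are quotients of the representations $M/(t-a_i)M$. By (10), $M/(t-a_i)M$ embeds in $H^*F(\rho'\otimes\chi_{a_i})$. The latter has finite length by Lemma 2.1. ∎

*Proof of Theorem C.* The endomorphism $t$ of the finite length representation $H^*F(X\otimes\chi_t)$ satisfies a nonzero polynomial. Together with (10), this gives part 1. Part 2 is (10) with $a=1$.

The excision filtration shows that the class of a finite sheaf is determined by the classes of its stalks. By part 2, all stalks of $i_{c\sharp}X$ have class zero except the one at $c$, which is $X$. This gives the last assertion. ∎

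Suppose that a group $W$ acts on the finite complex $X$. By functoriality, the long exact cohomology sequence of (10) is $G_b(E)\times W$-equivariant. All its terms have finite length over $G_b(E)$. Hence
$$\sum_i(-1)^i[H^i(F_{b,c}X)]=0\qquad(b\prec c)\tag{11}$$
in the Grothendieck group of such representations of $G_b(E)\times W$.

## 6. Proofs of Theorems A and B

Enumerate $B(G,\mu)$ as $c_1,\dots,c_n$, so that $c_i\prec c_j$ implies $i<j$. Each initial segment is then open in $\mathrm{Bun}_G$.

Let $\pi$ be compact. Let $B_j$ be the extension by zero of the restriction of $A(\mathbb D\pi)$ to $\{c_1,\dots,c_j\}$. Excision gives triangles
$$B_{j-1}\to B_j\to i_{c_j!}R_{c_j}(\mathbb D\pi).$$
Put $A_j=\mathbb D_{\rm BZ}B_j$. Then $A_0=0$, and $A_n\cong A(\pi)$ by (4). By (F4) we obtain triangles
$$i_{c_j\sharp}R^\sharp_{c_j}(\pi)\to A_j\to A_{j-1}.\tag{12}$$
They are $W$-equivariant and functorial in $\pi$.

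By induction on $j$, the sheaf $A_j$ is supported on $\{c_1,\dots,c_j\}$, and $i_{c_j}^*A_j=R^\sharp_{c_j}(\pi)$. For $b=c_j$, define $\gamma_\pi$ by applying $i_b^*$ to $A_n\to A_j$. Let $\partial_b(\pi)$ be its fibre. The triangles (12) show that
$$\partial_b(\pi)\text{ is an iterated extension of the complexes }F_{b,c}\big(R^\sharp_c(\pi)\big),\quad b\prec c\in B(G,\mu).\tag{13}$$

*Proof of Theorem A.* Let $\pi$ be finite. All $R_c(\pi)$ and $R_c^\sharp(\pi)$ are finite by Lemma 2.1 and (F1). The description of the fibre follows from (13) and Theorem C. The equality of Euler characteristics follows from (11).

On finite length objects of a Bernstein component, $\dagger$ is an exact contravariant involution, and it sends $\rho\boxtimes r$ to $\rho^\dagger\boxtimes r^\vee$. For irreducible $\pi$ we have
$$R^\sharp_b(\pi)=\mathbb D\big(R_b(\pi^\dagger)[-e(\pi)]\big).$$
So the virtual multiplicity of $\rho\boxtimes r$ in $R_b^\sharp(\pi)$ is $(-1)^{e(\pi)+e(\rho)}m_b(\pi^\dagger;\rho^\dagger,r^\vee)$. This gives (2). ∎

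*Proof of Theorem B.* (1) Apply (13) at each $c\succ b$. Descending induction gives $R^\sharp_c(\pi)\cong R_c(\pi)=0$ for all such $c$. Hence $\partial_b(\pi)=0$.

(2) The sheaf $A_n$ has parameter $\varphi_\pi$ by Lemma 2.1. Suppose that $A_j$ has parameter $\varphi_\pi$. Then so do all constituents of the finite complex $R^\sharp_{c_j}(\pi)=i_{c_j}^*A_j$. By Lemma 2.1 and (12), $A_{j-1}$ has parameter $\varphi_\pi$ too.

Thus every constituent of every $R_c^\sharp(\pi)$ has parameter $\varphi_\pi$. Now (9) and (13) give $\partial_b(\pi)=0$.

(3) The functor $\partial_b$ is exact and $\Lambda$-linear, and it preserves compact objects. All constituents of $\mathrm{Ind}_P^G(\pi_0\otimes\chi)$ have the same parameter. If that parameter is non-resonant, part 2 and dévissage show that $\partial_b$ kills every subquotient. By Lemma 4.4, this happens for a Zariski dense set of $\chi$.

Let $R$ be the coordinate ring of the torus of unramified characters of the Levi factor. The universal induction $\Pi=\mathrm{Ind}_P^G(\pi_0\otimes R)$ is finitely generated [Be]. Since $\Lambda_\chi$ is a perfect $R$-module,
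$$\partial_b(\Pi)\otimes_R^{\mathbb L}\Lambda_\chi=\partial_b\big(\mathrm{Ind}_P^G(\pi_0\otimes\chi)\big).$$
By Lemma 5.1, a nonzero $f\in R$ kills $H^*\partial_b(\Pi)$. Hence the right side vanishes whenever $f(\chi)\ne0$. ∎

## 7. Mieda's towers, and a counterexample

Let $M_\infty$ be the basic Rapoport–Zink tower for $G=\mathrm{GSp}_{2n}/\mathbb Q_p$, with $p$ odd and $d=n(n+1)/2$. For an irreducible supercuspidal representation $\pi$ of $G(\mathbb Q_p)/p^{\mathbb Z}$, put
$$H^i_c[\pi]=\mathrm{Hom}_{G(\mathbb Q_p)}\big(\pi,H^i_c(M_\infty/p^{\mathbb Z})\big).$$

**Corollary 7.1.** *For every $n$ and all irreducible $\rho$ and $r$,*
$$\sum_i(-1)^i\big[H^i_c[\pi^\vee]:\mathrm{Zel}(\rho^\vee)\boxtimes r^\vee(-d)\big]=(-1)^{\iota(\rho)}\sum_i(-1)^i\big[H^i_c[\pi]:\rho\boxtimes r\big].$$
*Moreover, let $\tau$ be as in (1), trivial on $p^{\mathbb Z}$ and with admissible compact induction. Then, as virtual representations of $G_b(\mathbb Q_p)\times W_{\mathbb Q_p}$,*
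$$\sum_i(-1)^i\big[H^i_c(M_\infty)_\tau\big]=\sum_i(-1)^i\big[H^i_{\mathcal C_{\mathcal M}}(M_\infty)_\tau\big].$$

At the level of Euler characteristics, this extends [Mi, Corollaries 1.2(ii) and 5.4] from $n=2$ to all $n$.

*Proof.* The tower is a local Shimura variety [SW, Lecture 24]. The group $p^{\mathbb Z}$ freely permutes the open and closed pieces on which the quasi-isogeny has fixed height. Supercuspidal representations of $G(\mathbb Q_p)/p^{\mathbb Z}$ are projective and injective. Hence
$$H^i(R_b(\pi^\vee))=H_c^{i+d}[\pi](d/2).$$
We have $\pi^\dagger=\pi^\vee$, $e(\pi)=1$ and $e(\rho)=1+\iota(\rho)$. The first formula is therefore (2).

The compact induction of $\tau$ is a finite direct sum of supercuspidal representations, and its contragredient is the compact induction of $\tau^\vee$. So the finite length hypothesis for (1) holds. By (1), the virtual multiplicity of $\rho\boxtimes r$ in $H^*_{\mathcal C_{\mathcal M}}(M_\infty)_\tau$ is $(-1)^{\iota(\rho)}$ times that of $\rho^\dagger\boxtimes r^\vee(-d)$ in $H^*_c(M_\infty)_{\tau^\vee}$. Now apply the first formula to each summand. ∎

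**Example 7.2 (degreewise duality fails).** Let $E'/\mathbb Q_p$ be quadratic, and let $B$ be the quaternion division algebra over $E'$. Take $G=\mathrm{Res}_{E'/\mathbb Q_p}B^\times$, with $\mu$ of Lubin–Tate type in both geometric factors and $b$ basic. The trivial representation $\mathbf 1$ of $G(\mathbb Q_p)$ is supercuspidal.

Identify $G$-bundles with rank two vector bundles on the curve for $E'$, so that $\mathcal E_1=\mathcal O(-1/2)$ and $\mathcal E_b=\mathcal O(1/2)$. Then $G_b\cong G$. The subsheaves of $\mathcal O(1/2)$ of colength one at each of the two points above the leg form $\mathbb P^1\times\mathbb P^1$. The quotient $\mathrm{Sht}(G,b,\mu)_\infty/G(\mathbb Q_p)$ is the nonempty open subset $\mathcal U$ where the subsheaf is $\mathcal O(-1/2)$.

This subset is not all of $\mathbb P^1\times\mathbb P^1$: the first modification gives $\mathcal O^2$, and the second can then give $\mathcal O\oplus\mathcal O(-1)$. Hence $H^0_c(\mathcal U)=0$, while $H^4_c(\mathcal U)\ne0$. Since $R_b(\mathbf 1)=R\Gamma_c(\mathcal U,\Lambda)[2](1)$, we get
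$$H^{-2}(R_b(\mathbf 1))=0,\qquad H^2(R_b(\mathbf 1))\ne0.$$
Here $\mathbf 1^\dagger=\mathbf 1$, and $e=1$ on every Bernstein component. So (3) fails for $i=2$.
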